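\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[paper=a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\renewcommand{\d}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Integration by parts for Bessel bridges]{Integration by parts for Bessel bridges via the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Elad Altman's integration by parts formulae for Bessel bridges of any dimension $\delta>0$ and with any boundary values. The formulae follow from two differential identities for the product of a forward and a backward solution of the heat equation. All dimensions and boundary values are treated at once, and the only input is the classical transition density.
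\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bessel SPDEs and integration by parts}

This note gives an elementary proof of the main theorem of \cite{EA21}, which provides integration by parts formulae (IbPFs) for the law of a Bessel bridge between two arbitrary points $a,a'\geq0$.

Such formulae identify the drift of the Bessel SPDEs, the stochastic heat equations which should leave these laws invariant. Zambotti obtained them in dimension $\delta\geq3$ \cite{Z02,Z03}. For $\delta>3$ the drift is proportional to $u^{-3}$, and for $\delta=3$ it is a reflection term. Formulae for $\delta=1$ were found by Gaussian methods in \cite{Z05,GV}. Elad Altman and Zambotti \cite{EAZ} reached all $\delta\in(0,3)$ when $a=a'=0$, and discovered that the drift must then be renormalised by subtracting a Taylor polynomial. Their test functionals are
\begin{equation}\label{Phi}
\Phi_m(X):=\exp\big(-\langle m,X^2\rangle\big),\qquad X\in C([0,1]),
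\end{equation}
where $m$ is a finite nonnegative Borel measure on $[0,1]$ and $\langle m,f\rangle:=\int f\d m$. Other functionals are treated in \cite{EA20,EA22}, again for $a=a'=0$.

\subsection{The case of general boundary values}

The only proof for general $a,a'$ that we know of is that of \cite{EA21}. It associates a Sturm--Liouville problem with $m$, and uses a result of \cite{EAZ} to view the weight $\Phi_m$ as a Girsanov transformation combined with a time change. This yields the Laplace transforms of pinned bridges. The IbPFs for the unconditioned process are then obtained by a calculus with the distributions $x_+^{\alpha-1}/\Gamma(\alpha)$. Finally, bridges are recovered by inverting a Laplace transform in the endpoint.

\subsection{Our approach}

We work directly with the bridge and need none of these steps. Let $E$ be its expectation, and let $\sigma_r(b^2)\,b^{\delta-1}$ be the density of $X_r$ under the law of the bridge weighted by $\Phi_m$. We show that, for every $\delta>0$,
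\begin{equation}\label{intro}
\Big(\frac{\mathrm d^2}{\mathrm dr^2}-2m\Big)E[X_r\,\Phi_m(X)]
=-\int_0^\infty b^{\delta}\,\sigma_r''(b^2)\d b
\end{equation}
as distributions on $(0,1)$. The integral converges absolutely, and the various renormalised formulae come from integrating it by parts twice.

When $m$ has finite support, the Markov property writes $\sigma_r$ as a product of two heat kernels, one running forward and one backward. Then \eqref{intro} is an application of the Leibniz rule. The parameters of the two kernels stay in a compact set which depends on $m$ only through its total mass, so the general case follows by approximation.

Several ingredients have precedents. The reduction of the IbPFs to the left-hand side of \eqref{intro} is taken from \cite{EAZ,EA21}. In \cite[Appendix A]{EA21}, Kolmogorov's equation is used to differentiate twice the mean of an unweighted, unconditioned Bessel process. In \cite{EA20}, the term $\partial_h\Phi$ arises from the jump of a first derivative, as it does here. Moving derivatives onto the test function is the standard way of handling finite-part integrals \cite{GS}, and is also used in \cite{EAZ,EA20}. Identity \eqref{tilt} below is the simplest instance of the classical computations of \cite{PY} and \cite[Chapter XI]{RY}. Lastly, products of forward and backward solutions go back to Schr\"odinger and Bernstein, see \cite{AYZ}. In that language \eqref{intro} is an imaginary-time version of Ehrenfest's theorem, whose radial form is known to carry a boundary term at the origin \cite{KN}.

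Section \ref{sect_bessel} collects the facts we need on Bessel bridges, and Section \ref{sect_ibpf} contains the statement and the proof of the IbPFs. We do not revisit the construction of the dynamics for $\delta=2$ given in \cite[Section 4]{EA21}.

\section{Bessel processes and associated bridges}\label{sect_bessel}

Throughout, $\delta>0$ and $a,a'\geq0$ are fixed. The results we use without proof are the form of the transition density and the construction of the bridges, see \cite[Sections XI.1 and XI.3]{RY}. We recall both.

\subsection{The heat kernel}

For $t>0$ and $x,y\geq0$, let
\begin{equation}\label{kernel}
g_t(x,y):=\frac{2}{(2t)^{\delta/2}}\,e^{-\frac{x+y}{2t}}\,F\Big(\frac{xy}{4t^2}\Big),
\qquad F(z):=\sum_{n\geq0}\frac{z^n}{n!\,\Gamma(n+\delta/2)}.
\end{equation}
The $\delta$-dimensional Bessel process has transition density $g_t(a^2,b^2)\,b^{\delta-1}$. Equivalently, its square has transition kernel $g_t(x,y)\,\nu(\mathrm dy)$, where $\nu(\mathrm dy):=\frac12y^{\delta/2-1}\d y$. The function $g$ is positive, symmetric in $(x,y)$ and smooth up to the boundary $xy=0$. It satisfies the Chapman--Kolmogorov equation
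\begin{equation}\label{CK}
\int_0^\infty g_s(x,z)\,g_t(z,y)\,\nu(\mathrm dz)=g_{s+t}(x,y)
\end{equation}
and, since $zF''+\frac\delta2F'=F$, the heat equation
\begin{equation}\label{heat}
\partial_tg_t(x,\cdot)=Lg_t(x,\cdot),\qquad Lf(y):=2yf''(y)+\delta f'(y).
\end{equation}
From the series, $F$ and each of its derivatives are $O(e^{3\sqrt z})$ on $[0,\infty)$. Hence, for every $j\geq0$ and every compact set of parameters $(t,x)\in(0,\infty)\times[0,\infty)$, there are $C,\epsilon>0$ such that on this set
\begin{equation}\label{decay}
|\partial_y^{\,j}g_t(x,y)|\leq Ce^{-\epsilon y},\qquad y\geq0.
\end{equation}
Finally, multiplying a heat kernel by an exponential gives a multiple of another heat kernel. Namely, for $\lambda\geq0$ and $\rho:=1+2\lambda s$, substitution in \eqref{kernel} shows that
\begin{equation}\label{tilt}
e^{-\lambda y}\,g_s(x,y)=\rho^{-\delta/2}e^{-\lambda x/\rho}\;g_{s/\rho}(x/\rho^2,y).
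\end{equation}

\subsection{Bridges and pinned bridges}

The Bessel bridge from $a$ to $a'$ over $[0,T]$ is the continuous nonnegative process $X$, with $X_0=a$ and $X_T=a'$, such that for $0<t_1<\dots<t_n<T$ the vector $(X_{t_1}^2,\dots,X_{t_n}^2)$ has density
\begin{equation}\label{fdd}
\frac{g_{t_1}(a^2,y_1)\,g_{t_2-t_1}(y_1,y_2)\cdots g_{T-t_n}(y_n,a'^2)}{g_T(a^2,a'^2)}
\end{equation}
with respect to $\nu^{\otimes n}$. For $T=1$ we denote its law by $P=P^\delta_{a,a'}$ and its expectation by $E=E^\delta_{a,a'}$, and we set $Z:=g_1(a^2,a'^2)$. For $r\in(0,1)$ and $b\geq0$, the pinned law $P[\,\cdot\,|\,X_r=b]$ is that of a bridge from $a$ to $b$ over $[0,r]$, followed by an independent bridge from $b$ to $a'$ over $[r,1]$.

\begin{df}
For $r\in(0,1)$, $b\geq0$ and $\Phi:C([0,1])\to\R$ bounded and Borel, let
\begin{equation}\label{Sigma}
\Sigma^{\delta,r}_{a,a'}(\Phi\,|\,b):=\frac{g_r(a^2,b^2)\,g_{1-r}(b^2,a'^2)}{Z}\;E[\Phi(X)\,|\,X_r=b].
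\end{equation}
For $m$ as in \eqref{Phi} and $y\geq0$, let $\sigma^m_r(y):=\Sigma^{\delta,r}_{a,a'}(\Phi_m\,|\,\sqrt y)$.
\end{df}

The prefactor in \eqref{Sigma} is the density of $X_r$ divided by $b^{\delta-1}$, extended continuously to $b=0$. So this is the quantity defined in \cite{EA21}.

We write $|m|$ for the total mass of $m$. We call $m$ \emph{discrete} if $m=\sum_{i=1}^n\lambda_i\delta_{t_i}$ with $\lambda_i\geq0$ and $0<t_1<\dots<t_n<1$.

\begin{lm}\label{factor}
Let $m$ be discrete, and set $e_i(y):=e^{-\lambda_iy}$. Then $\sigma^m_r=u_rv_r$ for all $r\in(0,1)$, where $u$ and $v$ are right-continuous in $r$ and have the following properties.
\begin{enumerate}
\item[(i)] Away from the times $t_i$, we have $\partial_ru=Lu$ and $\partial_rv=-Lv$.
\item[(ii)] At these times, $u_{t_i}=e_i\,u_{t_i-}$ and $v_{t_i-}=e_i\,v_{t_i}$.
\item[(iii)] If $0<\vartheta\leq r\leq1-\vartheta$, then each of $u_r$ and $Zv_r$ is of the form $c\,g_s(x,\cdot)$, with
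\[
(c,s,x)\in K:=[0,1]\times[\vartheta e^{-2|m|},1]\times[0,\max(a,a')^2].
\]
\end{enumerate}
\end{lm}

\begin{proof}
Set
\begin{align*}
u_r(y)&:=g_r(a^2,y)\,E\Big[\prod_{t_i\leq r}e_i(X_{t_i}^2)\,\Big|\,X_r=\sqrt y\Big],\\
Zv_r(y)&:=g_{1-r}(a'^2,y)\,E\Big[\prod_{t_i>r}e_i(X_{t_i}^2)\,\Big|\,X_r=\sqrt y\Big].
\end{align*}
The two halves of a pinned bridge are independent, so $\sigma_r^m=u_rv_r$. By \eqref{fdd}, we have $u_r=g_r(a^2,\cdot)$ for $r<t_1$. As $r$ increases, $u_r$ is multiplied by $e_i$ at time $t_i$, and is propagated by the kernel $g$ in between. By \eqref{tilt} and \eqref{CK}, it therefore keeps the form $c\,g_s(x,\cdot)$, and the parameters evolve as follows. Between the times $t_i$, the numbers $c$ and $x$ are constant and $s$ increases at unit speed. At time $t_i$, the numbers $c$ and $x$ are multiplied by factors in $(0,1]$, and $s$ is divided by $1+2\lambda_is$, which lies in $[1,e^{2\lambda_i}]$ when $s\leq1$. By induction,
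\[
0\leq c\leq1,\qquad 0\leq x\leq a^2,\qquad r\,e^{-2m((0,r])}\leq s\leq r.
\]
Together with \eqref{heat}, this proves the claims on $u$. The function $Zv_r$ is obtained by the same two operations, starting from $g_{1-r}(a'^2,\cdot)$ and letting $r$ decrease. This proves the claims on $v$.
\end{proof}

\section{Integration by parts formulae}\label{sect_ibpf}

\subsection{The statement}

Let $S$ be the linear span of the functionals \eqref{Phi}. We write $\partial_h\Phi$ for the derivative of $\Phi$ in the direction $h$, and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(0,1)$. Set
\[
\kappa(\delta):=\frac{(\delta-1)(\delta-3)}4,\qquad
\mathcal T^{\,n}_bf:=f(b)-\sum_{0\leq j\leq n}\frac{b^j}{j!}f^{(j)}(0),
\]
where the sum is empty if $n<0$. The following is Theorem 3.1 of \cite{EA21}.

\begin{thm}\label{main}
Let $\delta>0$, $a,a'\geq0$, $\Phi\in S$ and $h\in C^2_c(0,1)$, and set $k:=\lfloor\frac{3-\delta}2\rfloor$. Then
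\[
E^\delta_{a,a'}[\partial_h\Phi(X)]+E^\delta_{a,a'}[\langle h'',X\rangle\,\Phi(X)]=\int_0^1h_r\,B_r\d r,
\]
where
\[
B_r:=\begin{cases}
\displaystyle-\kappa(\delta)\int_0^\infty b^{\delta-4}\Big[\mathcal T^{\,2k}_b\,\Sigma^{\delta,r}_{a,a'}(\Phi\,|\,\cdot\,)\Big]\d b&\text{if }\delta\notin\{1,3\},\\[3mm]
\displaystyle-\frac12\,\Sigma^{3,r}_{a,a'}(\Phi\,|\,0)&\text{if }\delta=3,\\[3mm]
\displaystyle\frac14\,\frac{\mathrm d^2}{\mathrm db^2}\Sigma^{1,r}_{a,a'}(\Phi\,|\,b)\Big|_{b=0}&\text{if }\delta=1.
\end{cases}
\]
\end{thm}

We first prove a formula which does not distinguish between these cases. Let
\[
I(f):=\int_0^\infty b^\delta f(b^2)\d b.
\]
From now on, primes on functions of $y$ denote derivatives in $y$.

\begin{prop}\label{unified}
Let $m$ be a finite nonnegative Borel measure on $[0,1]$. For each $r\in(0,1)$, the function $\sigma^m_r$ is smooth on $[0,\infty)$, and it decays exponentially together with each of its derivatives. The map $r\mapsto I\big((\sigma^m_r)''\big)$ is Borel and locally bounded on $(0,1)$, and for all $h\in C_c^2(0,1)$,
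\begin{equation}\label{eq_unified}
E[\partial_h\Phi_m(X)]+E[\langle h'',X\rangle\,\Phi_m(X)]=-\int_0^1h_r\,I\big((\sigma^m_r)''\big)\d r.
\end{equation}
\end{prop}

\subsection{The case of discrete measures}\label{sect_discrete}

\begin{proof}[Proof of Proposition \ref{unified} for discrete $m$]
Write $\sigma_r=\sigma_r^m=u_rv_r$ as in Lemma \ref{factor}. The regularity claims follow from part (iii) of the lemma and \eqref{decay}, which also justify all differentiations under the integral sign below. Conditioning on $X_r$ gives
\[
M_r:=E[X_r\,\Phi_m(X)]=I(\sigma_r).
\]
Since $\partial_h\Phi_m(X)=-2\langle m,hX\rangle\,\Phi_m(X)$, the left-hand side of \eqref{eq_unified} equals
\begin{equation}\label{lhs}
\int_0^1h_r''\,M_r\d r-2\int h_r\,M_r\;m(\mathrm dr).
\end{equation}
We thus have to differentiate $M$ twice.

Let $Df(y):=2yf'(y)+(\delta+1)f(y)$. If $f$ is smooth and $f,f'$ decay exponentially, then
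\begin{equation}\label{ID}
I(Df)=\int_0^\infty\frac{\mathrm d}{\mathrm db}\Big(b^{\delta+1}f(b^2)\Big)\d b=0.
\end{equation}
Set $w:=u'v-uv'$ and $q:=u''v-2u'v'+uv''$. Away from the times $t_i$, Lemma \ref{factor}(i) and the identity $(Lf)'=2yf'''+(\delta+2)f''$ give
\begin{align*}
\partial_r\sigma&=v\,Lu-u\,Lv=2yw'+\delta w=Dw-w,\\[1mm]
\partial_rw&=(Lu)'v-u'\,Lv-(Lu)\,v'+u\,(Lv)'\\
&=2y\,(u'''v-u''v'-u'v''+uv''')+(\delta+2)(u''v+uv'')-2\delta\,u'v'\\
&=Dq+\sigma''.
\end{align*}
Applying $I$ and using \eqref{ID}, we obtain, away from the times $t_i$,
\begin{equation}\label{ehrenfest}
\frac{\mathrm dM_r}{\mathrm dr}=-I(w_r),\qquad\frac{\mathrm d^2M_r}{\mathrm dr^2}=-I(\sigma_r'').
\end{equation}

By Lemma \ref{factor}(ii), $\sigma$ does not jump at $t_i$, and so neither does $M$. Writing $u=u_{t_i-}$ and $v=v_{t_i}$, we find that the jump of $w$ is
\[
\big[(e_iu)'v-e_iu\,v'\big]-\big[u'\,e_iv-u\,(e_iv)'\big]=2e_i'\,uv=-2\lambda_i\,\sigma_{t_i}.
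\]
Hence $\mathrm dM/\mathrm dr$ jumps by $2\lambda_iM_{t_i}$ at $t_i$. Together with \eqref{ehrenfest}, this shows that the distributional second derivative of $M$ on $(0,1)$ is the measure $2M_r\,m(\mathrm dr)-I(\sigma_r'')\d r$. Therefore \eqref{lhs} equals the right-hand side of \eqref{eq_unified}.
\end{proof}

\subsection{The case of general measures}\label{sect_general}

\begin{proof}[End of the proof of Proposition \ref{unified}]
Partition $[0,1]$ into $n$ intervals of equal length, and move the $m$-mass of each interval to its midpoint. This defines discrete measures $m_n$ such that $|m_n|=|m|$ and $\langle m_n,f\rangle\to\langle m,f\rangle$ for all $f\in C([0,1])$. In particular, $\Phi_{m_n}\to\Phi_m$ and $\partial_h\Phi_{m_n}\to\partial_h\Phi_m$ pointwise on $C([0,1])$. We let $n\to\infty$ in \eqref{eq_unified} for $m_n$.

We have $0\leq\Phi_{m_n}\leq1$ and, by the Cauchy--Schwarz inequality,
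\[
|\partial_h\Phi_{m_n}(X)|\leq2\|h\|_\infty|m|^{1/2}\,\langle m_n,X^2\rangle^{1/2}e^{-\langle m_n,X^2\rangle}\leq2\|h\|_\infty|m|^{1/2}.
\]
Moreover $\langle|h''|,X\rangle$ is integrable, because $E[X_r]=I(\sigma_r^0)$ is bounded on the support of $h$. So the left-hand side converges, by dominated convergence.

For the right-hand side, fix $\vartheta\in(0,1/2)$ and $r\in[\vartheta,1-\vartheta]$. Bounded convergence in \eqref{Sigma} gives $\sigma^{m_n}_r(y)\to\sigma^m_r(y)$ for every $y\geq0$. By Lemma \ref{factor}(iii), $Z\sigma_r^{m_n}$ is a product of two functions $c\,g_s(x,\cdot)$ with parameters in $K$, a compact set which depends neither on $n$ nor on $r$. Every subsequence has a further subsequence along which these parameters converge. It follows that $Z\sigma^m_r$ is also such a product, and thus has the stated regularity. Along the further subsequence, $(\sigma^{m_n}_r)''\to(\sigma^m_r)''$ pointwise, and by \eqref{decay} these functions are dominated by $Ce^{-\epsilon y}$, with $C$ and $\epsilon$ independent of $n$ and $r$. As the limit does not depend on the subsequence, we conclude that
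\[
I\big((\sigma^{m_n}_r)''\big)\longrightarrow I\big((\sigma^m_r)''\big),
\]
with a bound which is uniform in $n$ and $r\in[\vartheta,1-\vartheta]$. The limit is therefore Borel and locally bounded in $r$. Choosing $\vartheta$ such that $h$ is supported in $[\vartheta,1-\vartheta]$, we see that the right-hand side converges as well.
\end{proof}

\subsection{The renormalised form}\label{sect_renorm}

\begin{proof}[Proof of Theorem \ref{main}]
By linearity we may take $\Phi=\Phi_m$. Fix $r\in(0,1)$, and set $f:=\sigma^m_r$ and $\alpha:=\frac{\delta-3}2$. Then $\Sigma^{\delta,r}_{a,a'}(\Phi\,|\,b)=f(b^2)$ and $\kappa(\delta)=\alpha(\alpha+1)$. By Proposition \ref{unified}, it suffices to check that
\[
I(f'')=\frac12\int_0^\infty y^{\alpha+1}f''(y)\d y
\]
equals $-B_r$. For $\delta=3$ this quantity is $\frac12f(0)$, and for $\delta=1$ it is $-\frac12f'(0)=-\frac14\frac{\mathrm d^2}{\mathrm db^2}f(b^2)|_{b=0}$, as required.

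Otherwise, let $R(y):=\mathcal T^{\,k}_yf$. Since $k\leq1$, we have $R''=f''$, and two integrations by parts give
\begin{equation}\label{twice}
I(f'')=\frac{\alpha(\alpha+1)}2\int_0^\infty y^{\alpha-1}R(y)\d y=\kappa(\delta)\int_0^\infty b^{\delta-4}R(b^2)\d b.
\end{equation}
Indeed, the boundary term $y^{\alpha+1}R'(y)-(\alpha+1)y^\alpha R(y)$ vanishes at both ends. For $\delta>3$ this holds because $\alpha>0$ and $R=f$. For $\delta<3$ we have $k\in\{0,1\}$ and $-1<\alpha+k<0$, and the boundary term is $O(y^{\alpha+k+1})$ at $0$ and $O(y^{\alpha+k})$ at infinity. The same bounds on $R$ show that the integrals in \eqref{twice} converge absolutely. Since $R(b^2)=\mathcal T^{\,2k}_b\,\Sigma^{\delta,r}_{a,a'}(\Phi\,|\,\cdot\,)$, the theorem is proved.
\end{proof}

\begin{rk}
The same proof gives the IbPFs of \cite[Section 3.2]{EA21} for the unconstrained Bessel process started at $a$, where the prefactor in \eqref{Sigma} becomes $g_r(a^2,b^2)$. In Lemma \ref{factor}, the function $u$ is unchanged, while $v$ is built by the same two operations starting from the constant $1$. Integrating \eqref{tilt} against $\nu$ yields
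\[
\int_0^\infty g_t(y,z)\,e^{-\beta z}\,\nu(\mathrm dz)=(1+2\beta t)^{-\delta/2}\exp\Big(-\frac{\beta y}{1+2\beta t}\Big),\qquad\beta\geq0.
\]
Hence (i) and (ii) still hold, and $v_r(y)=c\,e^{-\beta y}$ with $(c,\beta)$ in the compact set $[0,1]\times[0,|m|]$. Sections \ref{sect_discrete}--\ref{sect_renorm} then apply with this family in place of the second heat kernel, the exponential decay being supplied by $u$.
\end{rk}

\end{document}
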